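\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}

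\title[Square discriminants and the Prym map]{Square discriminants and monodromy of the Prym map in genus 6}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lahoz, Naranjo, Rojas and Spelta showed that the Prym map in genus 6 has monodromy group $WD_5$ over the image of the divisor of odd semicanonical pencils, and that the preimage of this image has three components, of degrees 1, 10 and 16. We give a simpler proof. Semicanonical pencils and tritangent lines turn out to be the two ways in which a ternary quadratic form over $\bP^1$ can have square discriminant. This condition is preserved by the tetragonal construction, and it leaves one of the two equations of the curve free. Moving that equation produces the whole monodromy group.
\end{abstract}

\keywords{Prym map, theta-characteristics, tetragonal construction, monodromy.}
\subjclass[2020]{14H40, 14H45, 14K10}

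\maketitle

\section{Introduction}

An \'etale double cover of a curve of genus 6 determines a principally polarized abelian fivefold, its Prym variety. Donagi and Smith \cite{DS} proved that the resulting \emph{Prym map} $\cP_6\colon\cR_6\to\cA_5$ has degree 27. Donagi \cite{Do} identified its general fiber with the 27 lines on a cubic surface, and its monodromy group with the Weyl group $WE_6$. Over a divisor of $\cA_5$ the monodromy may drop, and the preimage of the divisor may then split.

An example comes from the divisor $\cT_6\subset\cM_6$ of curves having a \emph{semicanonical pencil}, that is, an effective even theta-characteristic $L$. If $\pi\colon\cR_6\to\cM_6$ denotes the map $(C,\eta)\mapsto C$, then $\pi^{-1}\cT_6=\cT_6^e\cup\cT_6^o$, according to whether $h^0(L\otimes\eta)$ is even or odd. Lahoz, Naranjo and Rojas \cite{LNR} showed that $\cP_6$ has degree 27 on $\cT^e_6$ and smaller degree on $\cT^o_6$. With Spelta they then obtained the following result \cite{LNRS}, which we reprove in this note.

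\begin{thmIntr}\label{main}
Let $\cZ\subset\cA_5$ be the closure of $\cP_6(\cT_6^o)$. The monodromy group of $\cP_6^{-1}(\cZ)\to\cZ$ is $WD_5$, and $\cP_6^{-1}(\cZ)$ has exactly three irreducible components:
\begin{enumerate}
\item $\cT_6^o$, of degree $1$ over $\cZ$.
\item $\pi^{-1}\cD$, of degree $10$. Here
\[
\cD=\{C\in\cM_6\mid \omega_C\otimes M^{-1}\cong\cO_C(2E)\text{ for some }M\in W^1_4(C),\ E\in C^{(3)}\}
\]
is an irreducible divisor, whose general curve has a plane sextic model with a tritangent line.
\item A component $\cL$ of degree $16$.
\end{enumerate}
\end{thmIntr}

The proof in \cite{LNRS}, the only one we know of, has two parts. The degrees 1 and 10 are found by means of Prym--Brill--Noether loci and a uniqueness theorem for the tritangent $g^1_4$. The group is then found by blowing up the Jacobian locus and reducing to the lines on quartic del Pezzo surfaces, which requires a transversality computation and the description of $\cP_6$ over Jacobians. We use none of these tools. We compute the group first, and the degrees are the sizes of its orbits.

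The idea is as follows. A general curve of genus 6 with a $g^1_4$ is a complete intersection $q=r=0$ of bidegrees $(1,2)$ and $(2,2)$ in $\bP^1\times\bP^2$. It has a semicanonical pencil or a tritangent line exactly when $r$ can be chosen so that \emph{its discriminant is a square}. This condition can be read on the trigonal curve $\det(zq+r)=0$, so it is shared by the three members of a tetragonal triple. It also does not involve $q$, so the four base points of the pencil of conics $q$ can be permuted at will. Each member of the triple thus contributes a group $\fS_4$ to the monodromy, and a short lemma on signed permutations shows that these force all of $WD_5$.

No result of \cite{LNRS} is used, but we keep three ideas from \cite{LNR,LNRS}: studying a tetragonal triple through its trigonal curve, the parity argument of Lemma~\ref{parity}, and the comparison of divisor classes in Corollary~\ref{cover}. The determinantal equation of the trigonal curve is the classical cubic resolvent (see \cite{Ca}). Lemma~\ref{square} rests on the rank 3 case of Grothendieck's classification of orthogonal bundles on $\bP^1$ \cite{Gr}.

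\section{Preliminaries}

This section collects the known results that we use. The ground field is $\bC$.

\subsection{Curves of genus 6}\label{genus6}
We refer to \cite[Chapter V]{ACGH} and \cite[Section 1]{AK}. The hyperelliptic, bielliptic, plane quintic and trigonal loci in $\cM_6$ have dimensions 11, 10, 12 and 13. Any other canonical curve is a quadric section of a unique quintic del Pezzo surface $S\subset\bP^5$, possibly with rational double points. Its $g^2_6$'s come from the finitely many ways of blowing down the minimal resolution of $S$ to $\bP^2$. Let $\cM^\circ\subset\cM_6$ be the open set of these curves for which $S$ is smooth. The only divisor in its complement is the Gieseker--Petri divisor $\mathcal{GP}^1_{6,4}$.

A curve $C\in\cM^\circ$ has five $g^1_4$'s. A \emph{pair} $(C,M)$ will always consist of $C\in\cM^\circ$ and one of these pencils. The series $|M|$ and $|\omega_C\otimes M^{-1}|$ embed $C$ as a complete intersection
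\begin{equation}\label{ci}
C=\{q=r=0\}\subset\bP^1\times\bP^2,\qquad \deg q=(1,2),\quad\deg r=(2,2).
\end{equation}
We write $t=(t_0,t_1)$ for the coordinates of $\bP^1$ and regard $q,r$ as families of conics $q_t,r_t$. The surface $S=\{q=0\}$ is the blow-up of $\bP^2$ at the four distinct base points of $q$; in particular the binary cubic $\det q$ has distinct roots. The lines through these base points cut out the other four $g^1_4$'s. The form $r$ is unique up to scaling and adding $\lambda q$, with $\lambda$ linear in $t$. Conversely, a smooth curve \eqref{ci} defines a pair whenever $q$ has four distinct base points. By the Koszul complex, restriction gives isomorphisms
\begin{equation}\label{koszul}
H^0(\cO_{\bP^1\times\bP^2}(j,1))\cong H^0(\omega_C\otimes M^{j-1}),\qquad j=0,1,2.
\end{equation}

\subsection{The trigonal and tetragonal constructions}\label{tetra}
Let $M$ be a simply branched $g^1_4$ on a curve $C$ of genus 6. The partitions of its fibers into two pairs of points form a smooth curve $T$ of genus 7 with a $g^1_3$ $N$. We call $(T,N)$ the \emph{resolvent}. By Recillas \cite{Re}, $JC$ is the Prym variety $P(T,\mu)$ for some $\mu\in JT[2]$.

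Given $(C,\eta)\in\cR_6$, the tetragonal construction extends $(C,\eta,M)$ to a \emph{tetragonal triple} $(C_i,\eta_i,M_i)$, $i=1,2,3$, of smooth Prym curves with simply branched pencils. The three have the same Prym variety and the same resolvent. Moreover $JC_i\cong P(T,\mu_i)$, where $\{0,\mu_1,\mu_2,\mu_3\}$ is an isotropic subgroup of $JT[2]$; see \cite[Section 2.5 and Lemma 5.5]{Do}.

\begin{lem}\label{parity}
If $T$ has a theta-characteristic $L$ with $h^0(L)\geq2$, then so does one of the $C_i$.
\end{lem}
\begin{proof}
By the Riemann--Mumford relation \cite{Mu1}, $h^0(L)+\sum_ih^0(L\otimes\mu_i)$ is even. Hence $h^0(L)+h^0(L\otimes\mu_i)$ is even for some $i$. The pullback of $L$ to the double cover defined by $\mu_i$ is then a singular point of the theta divisor of $P(T,\mu_i)$ \cite[Sections 6--7]{Mu2}. Being a theta-characteristic, it is fixed by the symmetry of this divisor. Now apply Riemann's singularity theorem to $JC_i\cong P(T,\mu_i)$.
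\end{proof}

\subsection{The Prym map in genus 6}
A \emph{triangle} is a set of three coplanar lines on a smooth cubic surface, and a \emph{flag} $(x,\tau)$ is a triangle $\tau$ with a line $x\in\tau$. Each line lies in five triangles. The configuration of the 27 lines has automorphism group $WE_6$. The stabilizer of a line is $WD_5$, and its orbits are the line itself, the 10 lines meeting it, and the remaining 16.

A divisor of $\cA_5$ has \emph{slope} $a/b$ if its closure in the perfect cone compactification has class $a\lambda_1-bD$, where $\lambda_1$ is the Hodge class and $D$ the boundary.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \cite{DS}, \cite[Theorem 4.2]{Do}. The general fiber of $\cP_6$ can be identified with the $27$ lines in such a way that tetragonal triples are triangles. Thus flags correspond to the data $(C,\eta,M)$ with $(C,\eta)$ in the fiber and $M\in W^1_4(C)$.
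\item \cite[Introduction and Sections 6--7]{FGSV}. The ramification divisor of $\cP_6$ is irreducible and dominates a divisor $N_0'$ of slope $54/7$, which also contains the image of $\pi^{-1}\mathcal{GP}^1_{6,4}$. Beauville's proper extension of $\cP_6$ \cite{Be} contracts all its boundary divisors but one, whose image has slope $153/19$.
\item \cite{MR}, \cite[Theorems A, B and Section 7]{LNR}. The divisors $\cT^e_6$ and $\cT^o_6$ are irreducible, and $\cT_6^e$ is the full preimage of the theta-null divisor of $\cA_5$. The locus $\cZ$ is a divisor of slope $10584/1320=441/55$, and $\deg(\cP_6|_{\cT^o_6})<27$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cover}
The map $\cP_6$ contracts no divisor, and every component of $\cP_6^{-1}(\cZ)$ dominates $\cZ$. There is an open set $U\subset\cA_5$ meeting $\cZ$ over which $\cP_6$ is an unramified covering of degree $27$, all curves lie in $\cM^\circ$ and have no automorphisms, and the incidence relation and the description of flags in Theorem~\ref{known}(1) extend. Over $U$, the triangle of a flag $(C,\eta,M)$ with $M$ simply branched is its tetragonal triple.
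\end{cor}
\begin{proof}
A contracted divisor would be a second component of the ramification divisor. The components of $\cP_6^{-1}(\cZ)$ are divisors, since $\cZ$ is $\mathbb Q$-Cartier, so they dominate $\cZ$.

To obtain $U$, remove $N_0'$, the abelian varieties with automorphisms other than $\pm1$, and the closures of the images of the boundary, of the curves outside $\cM^\circ$, and of the curves with automorphisms. Only two divisors are removed, and their slopes differ from that of $\cZ$. The incidence relation and the description of flags are invariant under monodromy on a dense Zariski open subset of $U$, so they extend to $U$. The last assertion follows by continuity.
\end{proof}

\section{Projective geometry of tetragonal curves of genus 6}

In this section we describe $\cT_6$ and $\cD$ by equations of the same shape, and we deduce the monodromy of their $g^1_4$'s.

\begin{defn}
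Let $k\in\{0,1\}$. A pair $(C,M)$ has \emph{type $k$} if in \eqref{ci} one can take
\begin{equation}\label{normal}
r=s^2-\ell m,\qquad \deg\ell=(1-k,1),\quad\deg s=(1,1),\quad\deg m=(1+k,1).
\end{equation}
We say that $(C,M)$, or $(C,\eta,M)$, is \emph{square} if $(C,M)$ has type 0 or type 1.
\end{defn}

\begin{lem}\label{types}
A pair $(C,M)$ has type $0$ if and only if $C\in\cT_6$. It has type $1$ if and only if $\omega_C\otimes M^{-1}\cong\cO_C(2E)$ for an effective divisor $E$.
\end{lem}
\begin{proof}
Since $C$ has no $g^2_5$, both statements say that $(C,M)$ has type $k$ if and only if $\omega_C\otimes M^{-k}$ has a square root $A$ with $h^0(A)\geq2-k$.

Assume \eqref{normal}. At a common zero of $\ell$ and $m$ on $C$, the form $s$ would vanish too and $C$ would be singular. Hence $\ell,s,m$ cut on $C$ divisors $2E$, $E+E'$, $2E'$ with $E,E'$ disjoint. Take $A=\cO_C(E)$. If $k=0$, then $E\sim E'$, so $h^0(A)\geq2$.

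Conversely, given $A$, Riemann--Roch yields $h^0(A\otimes M^k)=h^0(A)+2k\geq k+2$. Choose $0\neq u\in H^0(A)$, and $v\in H^0(A\otimes M^k)$ which is not $u$ times a form of degree $k$ in $t$. By \eqref{koszul}, the sections $u^2,uv,v^2$ lift to forms $\ell,s,m$. As $s^2-\ell m$ vanishes on $C$, it equals $cr+\lambda q$ with $c\in\bC$ and $\lambda$ linear in $t$. We need $c\neq0$. Regarding $s,\ell,m$ as the rows of a $3\times3$ matrix, we have
\begin{equation}\label{det}
\det(s^2-\ell m)=-\tfrac14\det(s,\ell,m)^2.
\end{equation}
If $c=0$, then $\lambda^3\det q$ is a square, so $\lambda=0$ because $\det q$ has three distinct roots. Then $s^2=\ell m$, and the squarefree form $\ell$ divides $s$. This contradicts the choice of $v$.
\end{proof}

\begin{prop}\label{family}
In the moduli space of all $(C,\eta,M)$, the square ones form a constructible subset of dimension at most $14$. Let $X$ be an irreducible locally closed subvariety of dimension $14$ of this subset, whose curves have no automorphisms. Then:
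\begin{enumerate}
\item At a general point of $X$, the pencil $M$ is simply branched.
\item The monodromy group over $X$ of the other four $g^1_4$'s is $\fS_4$.
\end{enumerate}
\end{prop}
\begin{proof}
In the vector space of all $(q,s,\ell,m)$ with degrees as in \eqref{ci} and \eqref{normal}, let $B_k$ be the open set where $q=s^2-\ell m=0$ is a smooth curve. Let $B_k^\circ\subset B_k$ be the open set where $q$ has four distinct base points.

All such $q$ are projectively equivalent. For fixed $q$, the forms $s,\ell,m$ depend on 18 parameters. They can be varied in a 4-dimensional family without changing the curve: use the similitudes of $s^2-\ell m$ if $k=0$, and two scalings together with $(s,m)\mapsto(s+\lambda\ell,\,m+2\lambda s+\lambda^2\ell)$, $\lambda$ linear in $t$, if $k=1$. This proves the bound. It follows that $X$ is dominated by a dense open subset of a connected component $\widetilde B$ of the covering of $B_0^\circ$ or $B_1^\circ$ given by the choice of $\eta$. So it suffices to prove (1) and (2) over $\widetilde B$.

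(1) For fixed $t$, evaluation at $t$ is a linear surjection onto the space of quadruples consisting of a conic and three linear forms. The conic $r_t=s_t^2-\ell_tm_t$ has rank at most 1 only in codimension 2. When $r_t$ is reduced, the conics $q_t$ meeting it in fewer than three points have codimension 2. As $t$ moves in one parameter, every fiber of a general member has at least three points.

(2) The group $\pi_1(B_k^\circ)$ acts on the base points of $q$ as $\fS_4$, because ordered quadruples of points in general position form an irreducible variety. Let $K$ be the kernel of $\pi_1(B^\circ_k)\to\pi_1(B_k)$. It acts trivially on $JC[2]$, so $K\subset\pi_1(\widetilde B)$. Since $K$ is normal, it is enough to find a transposition in its image.

In affine coordinates on $\bP^2$, consider
\[
q^\delta=t_0(\xi_2-\xi_1^2)+t_1(\xi_2-\delta)(\xi_2-1),
\]
with base points $(\pm1,1)$ and $(\pm\sqrt\delta,\delta)$. The surface $q^0=0$ has a single singular point. For general $s,\ell$, the locus $s=\ell=0$ on this surface consists of finitely many smooth points, at which $\ell=0$ is smooth. For general $m$, the curve $s^2=\ell m$ is smooth at these points because $m\neq0$ there, and elsewhere by Bertini's theorem. Thus $(q^0,s,\ell,m)\in B_k$. Moving $\delta$ in a small circle around $0$ gives the required element of $K$.
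\end{proof}

By Lemma~\ref{types}, $\cD\cap\cM^\circ$ is the image of $B_1^\circ$, so it is irreducible of dimension at most 14. The next dimension count shows that special curves add no further component to $\cD$. It plays no role in the computation of the group or of the degrees.

\begin{lem}\label{closure}
The set $\cD$ is the closure of $\cD\cap\cM^\circ$.
\end{lem}
\begin{proof}
The set $\cD$ is closed, being the image of $I=\{(C,E)\mid E\in C^{(3)},\ h^0(2E)\geq3\}$. This is the locus where the $6\times6$ matrix $H^0(\omega_C)\to H^0(\omega_C|_{2E})$ has corank at least 2, so its components have dimension at least $18-4=14$. Let $I'\subset I$ be the open set where $h^0(E)=1$. We claim that the part of $I'$ lying outside $\cM^\circ$ has dimension at most 13.

A general $E$ has $h^0(2E)=1$, so the fibers of $I'\to\cM_6$ have dimension at most 2. This settles hyperelliptic and bielliptic curves. On any other curve, a $g^2_6$ is either birational or twice a $g^1_3$ $N$. In the second case $2E\in|2N|$ forces $E\in|N|$, which is excluded. In the first case the series contains finitely many divisors $2E$: a general tangent line to the plane model, or a general line through a given point, has a moving transverse intersection with it. So the fiber has dimension at most $\dim W^2_6(C)$, which is 1 for plane quintics and trigonal curves and 0 otherwise. Since there are finitely many singular quintic del Pezzo surfaces, the claim reduces to the following two statements.

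\emph{A general quadric section $C$ of a quintic del Pezzo surface $S$ is not in $\cD$.} Its $g^2_6$'s are cut by finitely many nets of cubic curves on $S$. As $S$ is an intersection of quadrics, such a cubic is a sum of three lines, a line and a conic meeting at most once, or a twisted cubic. The curve $C$ meets each of the finitely many lines transversally, in two points lying on no other line. So the first two kinds cut a point of odd multiplicity. To cut an even divisor on a twisted cubic imposes three conditions on the quadric, and the net has only two parameters.

\emph{The fiber over a general trigonal curve $C$ is finite.} Here $\omega_C\otimes N^{-1}$ embeds $C$ as a general curve of bidegree $(3,4)$ on a smooth quadric. Its $g^2_6$'s are $N^2$ and the bundles $\omega_C\otimes N^{-1}(-p)$. None of the latter equals $N^2$, because $\omega_C\otimes N^{-2}$ is cut by a ruling and has no base point. So the fiber consists of the plane sections of the form $2E+p$. On a smooth conic this imposes three conditions on $C$, and the conic has three parameters. On a pair of lines it forces both lines to be tangent to $C$, which leaves finitely many pairs.

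By the claim, the image of $I'$ lies in the closure of $\cD\cap\cM^\circ$. This image contains the general trigonal curve. Indeed, by de Jonqui\`eres' formula \cite[Chapter VIII, \S5]{ACGH}, the number of plane sections $2E+p$ is the coefficient of $a^3b$ in $(1+4a+b)^6(1+2a+b)^{-2}$, namely $576\neq0$. Finally, the image of $I\setminus I'$ lies in the closure of the trigonal locus.
\end{proof}

\section{The tetragonal construction on square pairs}

We now show that being square is a property of the resolvent. The key is the converse of \eqref{det}.

\begin{lem}\label{square}
Let $r$ be a form of bidegree $(2,2)$ on $\bP^1\times\bP^2$. If $\det r$ is a nonzero square, then $r$ has the shape \eqref{normal} with $k=0$ or $k=1$.
\end{lem}
\begin{proof}
View $r$ as an $\cO$-valued quadratic form on the bundle $W=\cO_{\bP^1}(-1)^{\oplus3}$. Near a zero of $\det r$, with local parameter $w$, it diagonalizes as $\sum w^{a_j}x_j^2$ with $\sum a_j$ even. Putting $y_j=w^{\lfloor a_j/2\rfloor}x_j$ and reordering, it becomes
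\[
y_1^2+y_2^2+y_3^2\qquad\text{or}\qquad y_1^2+\big(w(y_2+iy_3)\big)(y_2-iy_3).
\]
In both cases it is the pullback of a nondegenerate form. Modifying $W$ in this way at each zero, we obtain a rank 3 bundle $V\supset W$ to which $r$ extends as an everywhere nondegenerate form.

Since $V$ is self-dual, $V\cong\cO(-k)\oplus\cO\oplus\cO(k)$ for some $k\geq0$. The three components of $W\hookrightarrow V$ are forms $\ell,s,m$ of bidegrees $(1-k,1)$, $(1,1)$, $(1+k,1)$, and $\ell\neq0$ forces $k\leq1$. If $k=0$, the form on $V$ has constant coefficients, so it equals $s^2-\ell m$ in a suitable basis. If $k=1$, the coefficients of $m^2$ and $sm$ vanish for degree reasons, and those of $s^2$ and $\ell m$ are constants, nonzero by nondegeneracy. After scaling, $r=s^2-\ell m+a\ell s+b\ell^2$ with $a,b$ forms in $t$, and we replace $m$ by $m-as-b\ell$.
\end{proof}

\begin{prop}\label{triple}
Let $(C_i,\eta_i,M_i)$, $i=1,2,3$, be a tetragonal triple such that $(C_1,M_1)$ is a simply branched square pair. Then:
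\begin{enumerate}
\item $(C_i,M_i)$ is square whenever $C_i\in\cM^\circ$.
\item One of the $C_i$ has a theta-characteristic with $h^0\geq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(C,M)$ be any simply branched pair, with equations \eqref{ci} and resolvent $(T,N)$. In the plane with coordinates $[t_0:t_1:z]$, consider the sextic
\[
\Gamma\colon\quad\det(zq+r)=z^3\det q+\dots+\det r=0.
\]
It has an ordinary triple point at $o=[0:0:1]$. It contains no line through $o$: the pencil $\langle q_t,r_t\rangle$ has three or four base points, and hence a smooth member. For general $t$, the singular members correspond to the partitions of the four base points into pairs. Thus $T$ is the normalization of $\Gamma$, and $N$ is the projection from $o$.

As $T$ has genus $7=10-3$, the point $o$ is the only singularity of $\Gamma$. The canonical series is therefore cut by the cubics singular at $o$. Such a cubic through two general fibers of $N$ contains the two corresponding lines. Hence the lines of the plane cut the complete series $|\omega_T\otimes N^{-2}|$, and $\Gamma$ depends only on $(T,N)$ up to projectivity.

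A line missing $o$ has an equation $z=\lambda(t)$, and it meets $\Gamma$ in the zeros of $\det(r+\lambda q)$. By \eqref{det} and Lemma~\ref{square}, we conclude that
\[
(C,M)\text{ is square}\iff\text{some line missing $o$ cuts on $\Gamma$ a divisor of the form }2E.
\]
The three members of the triple have the same resolvent, so (1) follows. Moreover $N(E)$ is a theta-characteristic on $T$ with $h^0\geq2$, so (2) follows from Lemma~\ref{parity}.
\end{proof}

\section{The monodromy group}

We begin with the group theory. Given a subgroup $G\subset WE_6$, call a flag $(x,\tau)$ \emph{full} if its stabilizer in $G$ acts as $\fS_4$ on the other four triangles through $x$.

\begin{lem}\label{group}
Let $y$ be a line. If the three flags of every triangle through $y$ are full, then $G$ contains the stabilizer $WD_5$ of $y$ in $WE_6$.
\end{lem}
\begin{proof}
We use the standard labels. The ten lines meeting $y$ are $\pm e_1,\dots,\pm e_5$, and $WD_5$ is the group of signed permutations with an even number of sign changes. The other sixteen lines are the vectors $\varepsilon\in\{\pm1\}^5$ with $\prod\varepsilon_j=1$. The triangles through $y$ are $\{y,e_j,-e_j\}$. For $\sigma=\pm1$, the remaining four triangles through $\sigma e_5$ are
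\begin{equation}\label{triangles}
\{\sigma e_5,\ (\varepsilon',\sigma),\ (-\varepsilon',\sigma)\},\qquad\varepsilon'=(\varepsilon_1,\dots,\varepsilon_4),\quad\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4=\sigma.
\end{equation}

The image of $G\cap WD_5$ in $\fS_5$ contains all five subgroups $\fS_4$, so it is $\fS_5$. The kernel is an $\fS_5$-invariant group of even sign changes. If it is nontrivial, it contains a change of exactly two signs, hence all even sign changes, and we are done.

Suppose it is trivial. Let $H\subset G$ be the pointwise stabilizer of $\tau=\{y,e_5,-e_5\}$. It has index at most 2 in the stabilizer of each flag $(x,\tau)$, so it induces at least $\fA_4$ on the other four triangles through each $x\in\tau$. For $x=y$ this action is faithful, so $H$ is $\fA_4$ or $\fS_4$. The element $h\in H$ over $(12)(34)$ is then an involution. It exchanges $e_1\leftrightarrow ae_2$ and $e_3\leftrightarrow be_4$ for some signs $a,b$.

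Take $\sigma=ab$ in \eqref{triangles}. Then $a\varepsilon_1\varepsilon_2=b\varepsilon_3\varepsilon_4$. Calling this sign $c$, we get
\[
h(\varepsilon')=(a\varepsilon_2,a\varepsilon_1,b\varepsilon_4,b\varepsilon_3)=c\,\varepsilon'.
\]
So $h$ fixes every triangle through $\sigma e_5$, and so does its normal closure in $H$, which has order 4. Therefore $H$ acts on these triangles through a group of order at most 6, a contradiction.
\end{proof}

Let $\cZ^\circ$ be a smooth dense open subset of $\cZ\cap U$, and let $F$ be the fiber of $\cP_6$ over a general point of $\cZ^\circ$. The monodromy group in Theorem~\ref{main} is the image $G\subset WE_6$ of $\pi_1(\cZ^\circ)$. It does not change when $\cZ^\circ$ is shrunk.

\begin{thm}\label{monodromy}
There is exactly one point $y\in F$ whose curve lies in $\cT_6$, and $G$ is its stabilizer $WD_5$. The ten points of $F$ meeting $y$ lie in $\pi^{-1}\cD$.
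\end{thm}
\begin{proof}
The flags $(C,\eta,M)$ form an unramified covering of $\cZ^\circ$, whose connected components $X$ have dimension 14. The image of $\pi_1(X)$ in $G$ is the stabilizer of the flag chosen as base point. After shrinking $\cZ^\circ$, a component containing one square flag consists of square flags. By Proposition~\ref{family}, every square flag of $F$ is therefore simply branched and full.

Let $y\in F$ be any point whose curve lies in $\cT_6$; there is one by the definition of $\cZ$. The five flags $(y,\tau)$ are square by Lemma~\ref{types}. By Proposition~\ref{triple}(1), all three flags of each such $\tau$ are square, hence full. Lemma~\ref{group} shows that $G$ contains the stabilizer $WD_5$ of $y$.

The $G$-orbit of $y$ is a union of $WD_5$-orbits, so it has 1, 11, 17 or 27 elements. This number is $[G:WD_5]$, so it divides 27. It is not 27, because $\deg(\cP_6|_{\cT_6^o})<27$ makes $G$ intransitive. Hence $G=WD_5$, and $y$ is unique, being the only fixed point of $G$.

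If $x\neq y$ lies in a triangle $\tau$ through $y$, the square flag $(x,\tau)$ thus cannot have type 0. So it has type 1, and $x\in\pi^{-1}\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{cover}, the components of $\cP_6^{-1}(\cZ)$ correspond to the orbits of $G$ on $F$. By Theorem~\ref{monodromy}, $G=WD_5$ and there are three components, of degrees 1, 10 and 16. The first is $\cT_6^o$. The second, $Y_{10}$, is contained in $\pi^{-1}\cD$ and not in $\pi^{-1}\cT_6$. By Lemma~\ref{closure}, $\cD$ is irreducible of dimension at most 14. So it is a divisor different from $\cT_6$, and its general curve has a pencil $M$ of type 1. The line $\ell=0$ is tritangent to the corresponding plane sextic.

It remains to show that every component $Y$ of $\pi^{-1}\cD$ equals $Y_{10}$. Let $(C,\eta)$ be a general point of the divisor $Y$, and let $M$ have type 1. It is simply branched by Proposition~\ref{family}(1). By Proposition~\ref{triple}(2), some member $(C_i,\eta_i)$ of its tetragonal triple has a theta-characteristic with $h^0\geq2$. Since $Y$ is not contracted, $C_i$ moves in a family of dimension 14. It is thus neither hyperelliptic nor a plane quintic, so $h^0=2$ and $C_i\in\cT_6$.

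If $(C_i,\eta_i)$ were in $\cT_6^e$, which is a union of fibers of $\cP_6$, then $C$ would lie in $\cT_6$. Hence $(C_i,\eta_i)\in\cT^o_6$. So $Y$ is a component of $\cP_6^{-1}(\cZ)$, and its general point is distinct from, and meets, the point of $\cT_6^o$ in its fiber. This means that $Y=Y_{10}$.
\end{proof}

\begin{rem}
The uniqueness of the tritangent $g^1_4$ on a general curve of $\cD$, which is an ingredient in \cite{LNRS}, is now a consequence. By Proposition~\ref{triple}(2) the triangle of such a pencil contains $y$, and two lines lie in at most one triangle.
\end{rem}

\end{document}
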